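\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage{hyperref,cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Deterministic Negative-Weight Shortest Paths \\ by Carving and Sweeping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li showed that single-source shortest paths with integer weights at least $-W$ can be computed deterministically in $O((m+n\log\log n)\log(nW)\log^3n)$ time. We give a short proof of this theorem that needs nothing beyond Dijkstra's algorithm with Fibonacci heaps. One loop carves the graph into an ordered list of overlapping pieces, and the solutions on the pieces are merged by sweeping through the list.
\end{abstract}

\section{Introduction}

In the negative-weight shortest paths problem, the input is a directed graph with $n$ vertices, $m$ edges and integer weights no smaller than $-W$, where $W\ge1$. The output is a shortest-path tree from a given source, or else a cycle of negative weight. Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW} found the first near-linear time algorithm, and later work~\cite{BCF,LMR} brought the time down to $O((m+n\log\log n)\log(nW)\log n\log\log n)$. These algorithms use randomness. Li~\cite{Li} removed it, obtaining time $O((m+n\log\log n)\log(nW)\log^3n)$, and Haeupler, Jiang, and Saranurak~\cite{HJS} independently did so with more logarithmic factors. We give a simpler proof of Li's theorem, with a slightly better bound.

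\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a directed graph with integer weights at least $-W$ and a source, returns a shortest-path tree or a negative cycle in time
\[ O\big((m+n\log n)\log(nW)\log^2n\log\log n\big). \]
In particular, it runs in $O((m+n\log\log n)\log(nW)\log^3n)$ time.
\end{theorem}

The second bound follows from the first because $(m+n\log n)\log\log n\le(m+n\log\log n)\log n$. The only outside result in the proof is the Fibonacci heap~\cite{FT}. With Thorup's integer priority queue~\cite{Tho} in its place, the term $n\log n$ drops to $n\log\log n$.

Two other lines of work reach almost-linear time for more general problems: minimum-cost flow~\cite{vdB} and shortest paths with real weights~\cite{HLLZ}. We use neither.

\paragraph{Closest earlier work.}
Duong~\cite{Duo} improved Li's bound to $O((m+n\log\log n)\log(nW)\log^2n)$. This is the best deterministic bound we know of, and it beats ours by a factor of $\log\log n$ even when we use Thorup's queue. It is obtained by adding to Li's algorithm several padding widths, restarts, and a more elaborate auxiliary graph. Among the deterministic near-linear algorithms \cite{Li,HJS,Duo}, Li's is the simplest, so we compare with it below.

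\subsection{Our Techniques}

We keep the outer framework of earlier work. Scaling~\cite{Gol,BNW} reduces the problem to finding a potential that halves the most negative weight. To find it, we cover the graph by pieces that have half the size or half the weak diameter~\cite{BCF,FHL,LMR}, recurse on the pieces, and merge their potentials. If the merge fails, it exposes a very negative walk, which the diameter bound closes into a negative cycle~\cite{LM,Li}. As in~\cite{Li,HJS}, the pieces are padded balls that may overlap. As in~\cite{HJS,Duo}, they are ordered so that short walks move only forward through the list. The simplification comes from two changes, which to our knowledge are new in this setting.

\emph{Merging by sweeps.} The three earlier deterministic algorithms merge by building an auxiliary graph on copies of the vertices. They run a Bellman-Ford/Dijkstra hybrid~\cite{DI} on it and translate paths between the two graphs. We keep one label per vertex, however many pieces contain it. The potential of a piece allows a single run of Dijkstra's algorithm to satisfy all edges leaving its vertices. We do this for each piece in order, and repeat. This is Bellman-Ford with pieces in the role of vertices, and as in Yen's variant~\cite{Yen}, one pass handles an entire stretch of a walk that respects the order. There is no auxiliary graph and no hybrid subroutine.

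\emph{Carving with one failure.} Call a vertex heavy if a small-radius in-ball and out-ball around it each hold more than half of the graph. On meeting a heavy vertex, Li's decomposition abandons its work and starts a second, three-set construction, which needs its own size analysis and path-coloring lemma. We instead use the observation of~\cite{BNW} that heavy vertices are close to one another. When we meet one, we stop using the vertices near it as centers and continue the same loop. No second heavy vertex can then be met, and what is left at the end has small weak diameter.

Our rule for when a ball stops growing is not new. It is a form of Seymour's region growing~\cite{Sey} that Chechik, Liu, Rotem, and Sidford~\cite{CLRS} used for roundtrip covers, and Duong uses a close relative. It makes the sum of $(\text{size})^{1+1/\Theta(\log n)}$ over the pieces non-increasing, and it saves enough time to make integer priority queues unnecessary. Growing an in-ball and an out-ball side by side appears in~\cite{CLRS,Li,HJS}, and counting the cost of a heap operation in the size of a vertex follows~\cite{Duo}.

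\subsection{Preliminaries}

We use the word RAM, with weights that fit in $O(1)$ words. Logarithms are in base $2$, and $n\ge4$. A negative self-loop is a negative cycle, so we may assume there is none and delete all self-loops. We also keep only the lightest of parallel edges, so $\log m=O(\log n)$. A \emph{walk} may repeat vertices and edges, and may consist of one vertex. For a function $f$ on edges, $f(P)$ is its sum along the walk $P$, with multiplicity.

The \emph{volume} of a vertex set $U$ in a graph $G=(V,E)$ is
\[ \vol(U)=\sum_{v\in U}\big(\deg(v)+\lceil\log n\rceil\big), \]
where $\deg(v)$ counts the edges entering or leaving $v$ in all of $G$. A Fibonacci heap~\cite{FT} supports insert, find-min and decrease-key in $O(1)$ amortized time, and delete-min in $O(\log n)$ amortized time. Hence a run of Dijkstra's algorithm in an induced subgraph, stopped after it has settled the set $U$, takes $O(\vol(U))$ time. We use three parameters,
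\[ L=\lceil\log\vol(V)\rceil=\Theta(\log n),\qquad p=1+1/L,\qquad K=L\lceil\log L\rceil. \]
Since $p^L\ge2$ and $\vol(V)^{1/L}\le2$, we have
\begin{equation}\label{eq:p}
p^K\ge L,\qquad\text{and}\qquad \vol(U)\le\vol(U)^p\le2\vol(U)\quad\text{for all }U\subseteq V.
\end{equation}

Given positive edge lengths $\ell$, the out-ball $B^+_U(s,r)$ consists of the vertices at distance at most $r$ from $s$ in $G[U]$. The in-ball $B^-_U(s,r)$ consists of those at distance at most $r$ to $s$ in $G[U]$. A set has \emph{weak diameter} at most $d$ if each of its vertices can reach every other by a path in $G$ of length at most $d$.

A \emph{potential} is an integer function $\phi$ on the vertices. Reweighting by $\phi$ replaces each weight $w(u,v)$ by $w(u,v)+\phi(u)-\phi(v)$. This preserves the weight of every cycle and shifts all $s$-to-$v$ paths by the same amount~\cite{Joh}. A \emph{halving step} takes integer weights at least $-W$, for an even $W>0$, and returns either a negative cycle or a potential that makes all weights at least $-W/2$. We include the standard reduction to halving steps.

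\begin{lemma}[Scaling]\label{lem:scaling}
The negative-weight shortest paths problem reduces to $O(\log(nW))$ halving steps and one run of Dijkstra's algorithm.
\end{lemma}
\begin{proof}
Round $W$ up to a power of two, let $N$ be the least power of two above $n$, and multiply all weights by $N$. After $\log(NW)$ halving steps, either we have a negative cycle or all weights are at least $-1$. In the second case, the weight of a simple cycle is a multiple of $N$ and is at least $-n>-N$, so it is non-negative. Add $1$ to every weight and run Dijkstra's algorithm from the source $s$. A simple $s$-to-$v$ path $P$ with original weight $w(P)$ and $|P|$ edges now weighs $Nw(P)+|P|$ plus a term that depends only on $s$ and $v$. As $0\le|P|<N$, the paths found also minimize $w(P)$.
\end{proof}

\section{Negative-Weight Shortest Paths}\label{sec:sssp}

We first state the decomposition, whose proof is in \Cref{sec:decomposition}. Its third property says that short walks move only forward through the list.

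\begin{restatable}[Ordered padded decomposition]{theorem}{Ordered}\label{thm:decomposition}
Let $G=(V,E)$ have positive edge lengths. After $O(L^2\vol(V))$ preprocessing time, given a nonempty set $X\subseteq V$ and $d>0$, we can deterministically compute in $O(L\vol(X))$ time a list $X_1,\ldots,X_k$ of subsets of $X$, with $k\le|X|+1$, such that:
\begin{enumerate}
\item Each $X_i$ has volume at most $\vol(X)/2$ or weak diameter at most $d/2$.
\item $\sum_i\vol(X_i)^p\le\vol(X)^p$.
\item Let $\delta=d/(8K)$. The vertex sequence of any walk in $G[X]$ of length at most $\delta$ can be cut into $k$ consecutive, possibly empty blocks, with the $i$-th block contained in $X_i$.
\end{enumerate}
\end{restatable}

The rest of this section derives the following result. Together with \Cref{lem:scaling}, it proves \Cref{thm:main}.

\begin{theorem}\label{thm:halving}
A halving step can be performed deterministically in $O((m+n\log n)\log^2n\log\log n)$ time.
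\end{theorem}

Fix a vertex $z$, and for each $v\ne z$ add edges $(z,v)$ and $(v,z)$ of weight $nW$. A simple cycle through an added edge has positive weight, so a halving step for the enlarged graph is also one for the given graph. From now on $G$ is the enlarged graph, which has $\vol(V)=O(m+n\log n)$. Give each edge a \emph{cost} $c$ and a \emph{length} $\ell$:
\begin{equation}\label{eq:weights}
c=w+W/2,\qquad \ell=w+3W/2,\qquad\text{so that}\qquad \ell\ge W/2\quad\text{and}\quad 2w=3c-\ell.
\end{equation}
Balls and weak diameters refer to $\ell$. Thanks to the added edges, $V$ has weak diameter at most $2nW+3W\le5nW$.

An edge $(u,v)$ is \emph{satisfied} by $\phi$ if $\phi(v)\le\phi(u)+c(u,v)$. To \emph{relax} it is to set $\phi(v)\gets\min\{\phi(v),\phi(u)+c(u,v)\}$. A potential is \emph{valid on $X$} if it satisfies every edge of $G[X]$. A potential valid on $V$ makes all weights at least $-W/2$, so this is what we seek.

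The procedure below takes a set $X$ of weak diameter at most $d$. It returns a potential valid on $X$, or halts the entire algorithm with a negative cycle. The first call is on $(V,5nW)$.

\paragraph{The algorithm on $(X,d)$:}
\begin{enumerate}
\item If $|X|\le1$, return the zero potential.
\item Compute $X_1,\ldots,X_k$ by \Cref{thm:decomposition}.
\item For each $i$, obtain a potential $\phi_i$ valid on $X_i$ by recursing on $(X_i,d)$ if $\vol(X_i)\le\vol(X)/2$, and on $(X_i,d/2)$ otherwise.
\item\label{step:sweep} Give every $v\in X$ the label $\phi(v)=0$, and perform $16K$ \emph{sweeps}. A sweep scans $X_1,\ldots,X_k$ in this order, where a \emph{scan} of $X_i$ does the following:
 \begin{enumerate}
 \item Put each $v\in X_i$ in a heap, with key $\phi(v)-\phi_i(v)$ kept up to date.
 \item Until the heap is empty, remove a vertex of minimum key and relax all edges of $G[X]$ that leave it.
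 \end{enumerate}
\item\label{step:check} If $\phi$ is valid on $X$, return it. Otherwise, halt with the negative cycle given by \Cref{lem:cycle}.
\end{enumerate}

By property~(1) of \Cref{thm:decomposition}, every recursive call meets the requirement on the weak diameter. Note that labels never increase during step~\ref{step:sweep}.

\begin{lemma}\label{lem:scan}
At the end of a scan of $X_i$, every edge of $G[X]$ with its tail in $X_i$ is satisfied.
\end{lemma}
\begin{proof}
If relaxing $(u,v)$ lowers the label of a vertex $v\in X_i$, then the new key of $v$ is
\[ \big(\phi(u)-\phi_i(u)\big)+\big(c(u,v)+\phi_i(u)-\phi_i(v)\big). \]
This is at least the key of $u$, because $\phi_i$ is valid on $X_i$. So, as in Dijkstra's algorithm, vertices leave the heap in non-decreasing order of key, and the label of a vertex does not change after it leaves. An edge therefore stays satisfied from its relaxation until the end of the scan.
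\end{proof}

\begin{lemma}\label{lem:sweep}
After step~\ref{step:sweep}, $\phi(v)\le c(P)$ for every walk $P$ in $G[X]$ that ends at $v$ and has $\ell(P)\le2d$.
\end{lemma}
\begin{proof}
Let $P=(v_0,\ldots,v_t)$. Say that position $j$ is \emph{reached} once $\phi(v_j)\le c(v_0,\ldots,v_j)$. Position $0$ is reached from the start, and a reached position stays reached. If $j$ is reached and $v_j,\ldots,v_{j'}$ all lie in $X_i$, then by \Cref{lem:scan} the next scan of $X_i$ reaches all positions from $j$ to $\min\{j'+1,t\}$.

Suppose $j$ is reached when a sweep begins, and let $j'$ be the last position with $\ell(v_j,\ldots,v_{j'})\le\delta$. Cut $v_j,\ldots,v_{j'}$ into blocks by property~(3). The sweep scans the sets in the order of these blocks. Applying the previous paragraph to each nonempty block in turn, we see that the sweep reaches position $\min\{j'+1,t\}$. Thus each sweep either reaches $t$ or advances along $P$ by a length greater than $\delta$. The latter cannot happen $16K$ times, because $\ell(P)\le2d=16K\delta$.
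\end{proof}

\begin{lemma}\label{lem:cycle}
If $\phi$ is not valid on $X$ in step~\ref{step:check}, then we can find a simple cycle of negative weight in $G$.
\end{lemma}
\begin{proof}
Each label $\phi(v)$ is the cost of a walk in $G[X]$ ending at $v$, initially the one-vertex walk. To keep track of these walks, whenever relaxing $(u,v)$ lowers $\phi(v)$, we create a new record for $v$ that holds this edge and a pointer to the current record of $u$. Old records are never modified.

Let $(u,v)$ be an unsatisfied edge, and let $P$ be the walk of $u$ followed by this edge. Then $c(P)=\phi(u)+c(u,v)<\phi(v)\le0$. \Cref{lem:sweep} forces $\ell(P)>2d$, so by~\eqref{eq:weights},
\[ w(P)=\big(3c(P)-\ell(P)\big)/2<-d. \]
Since $X$ has weak diameter at most $d$, Dijkstra's algorithm finds a path $Q$ in $G$ from $v$ to the start of $P$ with $w(Q)\le\ell(Q)\le d$. Together, $P$ and $Q$ form a closed walk of negative weight. Traverse it, splitting off a simple cycle whenever a vertex repeats. One of these cycles is negative.
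\end{proof}

\begin{lemma}\label{lem:time}
The algorithm runs in $O(KL\vol(V))=O((m+n\log n)\log^2n\log\log n)$ time.
\end{lemma}
\begin{proof}
The product $d\cdot\vol(X)$ starts at $5nW\vol(V)$ and at least halves from each call to its children. If $|X|\ge2$, then $d\ge W/2$, since all lengths are at least $W/2$. Hence the recursion has depth $O(L)$.

A scan of $X_i$ takes $O(\vol(X_i))$ time, and $\sum_i\vol(X_i)\le2\vol(X)$ by property~(2) and~\eqref{eq:p}. So a call takes $O(K\vol(X))$ time, apart from its recursive calls. By property~(2) and induction, the sets $X$ at any one depth satisfy
\[ \sum\vol(X)\le\sum\vol(X)^p\le\vol(V)^p\le2\vol(V). \]
The total over all depths is $O(KL\vol(V))$. This also covers the preprocessing and \Cref{lem:cycle}. The latter is used at most once, on a walk $P$ with at most one more edge than there were relaxations.
\end{proof}

This proves \Cref{thm:halving}. We remark that the term $\lceil\log n\rceil$ in the volume serves only to pay for delete-min. Thorup's deterministic queue for integer keys~\cite{Tho} performs deletions in $O(\log\log n)$ time and the other operations in $O(1)$ time. With it the term can be $\lceil\log\log n\rceil$, which gives the improvement mentioned after \Cref{thm:main}.

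\section{Ordered Padded Decomposition}\label{sec:decomposition}

It remains to prove the following statement.

\Ordered*

Write $\mu(U)=\vol(U)/\vol(X)$. We start with the search that grows one ball.

\begin{lemma}\label{lem:ball}
Given $s\in R\subseteq X$ and a direction $\pm\in\{+,-\}$, there is a search that ends in one of two ways.
\begin{enumerate}
\item It \emph{succeeds}, returning $A=B^\pm_R(s,r)$ and $A'=B^\pm_R(s,r+\delta)$ for some $r\ge0$, with $\mu(A')\le1/2$ and $\mu(A')^p\le\mu(A)$. This takes $O(L\vol(A'))$ time.
\item It \emph{fails}, in which case $\mu(B^\pm_X(s,d/8))>1/2$. This takes $O(L\vol(X))$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_i=B^\pm_R(s,i\delta)$ and $x_i=\mu(B_i)$. In round $i=1,2,\ldots$, continue a run of Dijkstra's algorithm from $s$ until it has settled $B_i$. If $x_i>1/2$, fail. Otherwise, if $x_i^p\le x_{i-1}$, succeed with $A=B_{i-1}$ and $A'=B_i$.

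If none of the first $K$ rounds ended the search, then~\eqref{eq:p} would give
\[ 2^{-L}\le x_0<x_1^p<x_2^{p^2}<\cdots<x_K^{p^K}\le2^{-L}, \]
a contradiction. So the last ball has radius at most $K\delta=d/8$. It is contained in $B^\pm_X(s,d/8)$, which proves the claim about failure.

The test $x_i^p\le x_{i-1}$ is the integer comparison $\vol(B_i)^{L+1}\le\vol(X)\vol(B_{i-1})^L$. In preprocessing we tabulate the $O(L)$-word numbers $a^L$ for $a\le\vol(V)$, in $O(L^2)$ time each. A test then takes $O(L)$ time. Every round but the last has $x_i>x_{i-1}$ and so adds a vertex. If the search ends in round $i$, it has therefore made at most $|B_i|$ tests, and its total time is $O(L\vol(B_i))$.
\end{proof}

\subsection{The carving loop}

We maintain a list of sets, one entry of which is the \emph{remainder} $R$. We also maintain a set $C$ of vertices that may not be used as centers.
\begin{enumerate}
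\item Set $R\gets X$ and $C\gets\emptyset$. The list consists of $R$ alone.
\item For each $s\in X$ in turn, if $s$ is currently in $R\setminus C$:
 \begin{enumerate}
 \item Run the searches of \Cref{lem:ball} from $s$ in both directions, alternating their elementary steps, until one succeeds or both have failed.
 \item\label{step:carve} If one succeeds with $(A,A')$, insert $A'$ into the list: just after $R$ if it is an out-ball, and just before $R$ if it is an in-ball. Then set $R\gets R\setminus A$.
 \item\label{step:mark} If both fail, set $C\gets B^+_X(s,d/4)\cap B^-_X(s,d/4)$.
 \end{enumerate}
\item Output the list.
\end{enumerate}

\begin{lemma}\label{lem:once}
Step~\ref{step:mark} is executed at most once, and the final remainder has weak diameter at most $d/2$.
\end{lemma}
\begin{proof}
Suppose the step is executed first for $s$ and next for $s'$. By \Cref{lem:ball}, the four balls $B^\pm_X(s,d/8)$ and $B^\pm_X(s',d/8)$ each hold more than half of the volume of $X$. So the out-ball of $s$ meets the in-ball of $s'$, and the out-ball of $s'$ meets the in-ball of $s$. Hence $s'$ is within distance $d/4$ of $s$ in $G[X]$ in both directions. Then $s'\in C$, and the loop would have skipped it.

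After its turn, each vertex is outside $R$ or inside $C$. This remains true, since $R$ only shrinks and $C$ is set at most once. So $R\subseteq C$ at the end. Any two vertices of $C$ are joined through $s$ by a walk of length at most $d/2$.
\end{proof}

\subsection{Verifying the properties}

\begin{proof}[Proof of \Cref{thm:decomposition}]
The output consists of the final remainder $R$ and at most $|X|$ balls $A'$. Each ball has $\mu(A')\le1/2$, so \Cref{lem:once} gives property~(1).

The sets $A$ removed in step~\ref{step:carve}, together with the final $R$, partition $X$. Property~(2) follows from
\[ \mu(R)^p+\sum\mu(A')^p\le\mu(R)+\sum\mu(A)=1. \]

Property~(3) holds for the initial list, and we check that step~\ref{step:carve} preserves it. Take a walk of length at most $\delta$ and consider its block in $R$. If this block is nonempty, it is a walk in $G[R]$ of length at most $\delta$. If it avoids $A$, it lies in $R\setminus A$, and we give $A'$ an empty block. Otherwise:
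\begin{itemize}
\item If $A=B^+_R(s,r)$, cut the block just before its first vertex in $A$. The first part lies in $R\setminus A$, and the second lies in $B^+_R(s,r+\delta)=A'$.
\item If $A=B^-_R(s,r)$, cut the block just after its last vertex in $A$. The first part lies in $B^-_R(s,r+\delta)=A'$, and the second lies in $R\setminus A$.
\end{itemize}
In both cases the two parts come in the same order as their sets in the new list.

Finally, since the two searches alternate, an iteration that carves $A'$ takes $O(L\vol(A'))$ time, including the time to discard the other search. By property~(2) and~\eqref{eq:p}, these volumes sum to at most $2\vol(X)$. At most one iteration executes step~\ref{step:mark}, and it takes $O(L\vol(X))$ time. The total is $O(L\vol(X))$.
\end{proof}

\end{document}
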